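\documentclass[preprint,aps,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{Large order fluid dynamics for the unitary Fermi gas
from the exact collision integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the kinetic theory calculation of the relaxation terms in the
fluid dynamics of the dilute unitary Fermi gas from second order to all
orders in time derivatives, and we determine their large order behavior
exactly. We keep the full linearized collision integral and make no
relaxation time approximation or Sonine truncation. In units set by the
collision rate $\gamma$, the $k$'th order coefficient in the stress tensor is
${\cal N}_\eta\,k^{11}(k/e)^{k/2}[1+O(\ln k/k)]$, where
${\cal N}_\eta=\frac{\sqrt2}{15}\,
[7\sqrt3\pi/(360\sinh\sqrt3\pi)]^2$. We obtain the corresponding law for
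the heat current, and show that a finite scattering length $a$ multiplies
both results by $\exp[4/(mTa^2)]$. It follows that the stress correlation
function decays as $(\gamma t)^{22/3}\exp[-\frac32(\gamma t)^{2/3}]$, with
an amplitude that is also known in closed form. A momentum dependent
relaxation time reproduces the factorial growth, but misses a factor $k^8$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

At high temperature the transport properties of the unitary Fermi gas can
be computed from a cross section with no free parameters, and compared
directly with measurements \cite{Bruun,Cao,Li}. Experiments reach
frequencies at which the dissipative currents lag behind their
Navier-Stokes values. Fluid dynamics describes this lag through higher
order terms in the gradient expansion.

The second order terms that involve the fluid velocity were computed from
the Boltzmann equation by Sch\"afer \cite{Schaefer}, who found the
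relaxation time $\tau_R=\eta/P$. Here $\eta$ is the shear viscosity and
$P$ is the pressure. Hall and Sch\"afer \cite{Hall} added heat flow and
completed the list of second order coefficients. Both calculations keep
one Sonine polynomial in each channel. In this approximation the stress
relaxes exponentially, and the expansion in time derivatives is a geometric
series with sum $\eta/(1-i\omega\tau_R)$.

The exact collision operator behaves differently. Fast atoms rarely
collide, and for soft interactions of this type the spectrum of relaxation
rates extends down to zero \cite{Caflisch}. The gradient expansion is then
expected to diverge \cite{Gavassino1,Gavassino2}, and relaxation obeys
upper bounds of stretched exponential form \cite{Caflisch,StrainGuo}.
These general results do not give the size of the higher order
coefficients, nor the actual decay law of the stress.

Our aim is to compute both for the full collision operator. We derive the
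leading large order behavior of the coefficients that continue $\tau_R$
and its thermal analog, including the overall constant, and we prove a
bound on the error. The result is given in equ.~(\ref{final}). It can be
obtained in closed form because high orders are dominated by fast atoms,
whose collision cascade is solvable.

\section{Scales and expansion parameters}
\label{sec_scales}

We consider an unpolarized two-component gas with mass $m$, density $n$
and temperature $T$, and set $\hbar=k_B=1$. As in \cite{Schaefer,Hall} we
work at leading order in the fugacity $z$. The pressure is $P=nT$, quantum
statistics can be ignored, and atoms of opposite spin scatter isotropically
with cross section $4\pi a^2/(1+p_{\rm rel}^2a^2)$. We measure velocities
relative to the fluid and in units of $\sqrt{T/m}$. The collision rate at
relative speed $\Delta$ is $\gamma B(\Delta)$, with
\be
\gamma=\frac{8\pi n}{m^{3/2}T^{1/2}}=\frac{8zT}{\sqrt{2\pi}}\,,\qquad
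B(\Delta)=\frac{\Delta}{\Delta^2+b}\le\frac1\Delta\,,\qquad
b=\frac{4}{mTa^2}\,.
\ee
Unitarity corresponds to $b=0$.

Let $\E$ denote the average over a velocity $\vec w$ with weight
$(2\pi)^{-3/2}e^{-w^2/2}$, and write $x=v^2$. Since
$\E\,|\vec v-\vec w|^{-1}={\rm erf}(v/\sqrt2)/v$, the collision frequency
of an atom with velocity $\vec v$ is
\be
\label{nu}
\nu(x)=\E\,B(|\vec v-\vec w|)=\frac1v\Big[1-\frac bx+O(x^{-2})\Big]\,.
\ee
The function $\nu$ is continuous and positive. There is therefore a
constant $x_0>0$ such that $\nu^{-2}\le x+x_0$ for all $x$.

Each order in the gradient expansion brings one power of
$\nu^{-1}\simeq v$. At order $k$ the Maxwell distribution is thus weighted
by $v^k$, and the relevant atoms have $x\simeq k$. The small parameter of
our calculation is $1/k$, with $k/x$ held fixed. The letter $C$, and all
$O$-symbols, stand for constants that may depend on $b$, but not on the
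velocity or on the order unless we say so.

\section{Gradient expansion}
\label{sec_grad}

Let $\vec u$ be the fluid velocity and $\theta=\vec\nabla\cdot\vec u$. The
strain and the vorticity are
$\sigma_{ij}=\nabla_iu_j+\nabla_ju_i-\frac23\delta_{ij}\theta$ and
$\Omega_{ij}=\nabla_iu_j-\nabla_ju_i$. Up to second order, the velocity
dependent part of the dissipative stress at unitarity is \cite{Chao}
\begin{align}
\delta\Pi_{ij}={}&-\eta\sigma_{ij}
+\eta\tau_R\Big[\dot\sigma_{ij}+u_l\nabla_l\sigma_{ij}
+\frac23\theta\sigma_{ij}\Big]\nonumber\\
&+\lambda_1\sigma_{\langle i}{}^{l}\sigma_{j\rangle l}
+\lambda_2\sigma_{\langle i}{}^{l}\Omega_{j\rangle l}
+\lambda_3\Omega_{\langle i}{}^{l}\Omega_{j\rangle l}\,,
\label{second}
\end{align}
where the angular brackets select the symmetric traceless part.

We study flows in which $n$, $T$ and $\nabla_iu_j$ depend on time but not
on position \cite{Truesdell}. We keep terms linear in $\sigma_{ij}$, to
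all orders in $\partial_t$, $\theta$ and $\Omega_{ij}$. In
Sect.~\ref{sec_ce} we show that they form a single series,
\be
\label{tower}
\delta\Pi_{ij}=-P\sum_{k\ge1}M^\eta_k
\Big(-\frac1\gamma{\cal D}\Big)^{k-1}\frac{\sigma_{ij}}{\gamma}\,,\qquad
{\cal D}Z_{ij}=\dot Z_{ij}-Z_{\langle i}{}^{l}\Omega_{j\rangle l}\,,
\ee
in which the $M_k^\eta$ are pure numbers. Since
$\dot\gamma=-\frac23\theta\gamma$, the first two terms reproduce
equ.~(\ref{second}) with
\be
\eta=\frac{PM_1^\eta}{\gamma}\,,\qquad
\eta\tau_R=-\lambda_2=\frac{PM_2^\eta}{\gamma^2}\,,\qquad\lambda_3=0\,.
\ee
The same numbers give the low frequency expansion of the viscosity, and we
define coefficients for the thermal conductivity in the same way,
\be
\label{freq}
\eta(\omega)\simeq\frac P\gamma\sum_{k\ge1}M_k^\eta
\Big(\frac{i\omega}{\gamma}\Big)^{k-1},\qquad
\kappa(\omega)\simeq\frac{5P}{2m\gamma}\sum_{k\ge1}M_k^\kappa
\Big(\frac{i\omega}{\gamma}\Big)^{k-1}.
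\ee
The thermal relaxation time is
$\tau_\kappa=M_2^\kappa/(\gamma M_1^\kappa)$. Equ.~(\ref{freq}) also
applies at finite $a$. A single Sonine polynomial gives $M_k=(M_1)^k$, with
$M_1^\eta=15\sqrt\pi/4$ at unitarity.

\section{Kinetic theory and the Chapman-Enskog recursion}
\label{sec_ce}

We write the distribution function as $f=f^0(1+\psi)$, where $f^0$ is the
local Maxwellian. The linearized collision term is $-\gamma f^0L\psi$, with
\be
\label{L}
L\psi(\vec v)=\E\,B(\Delta)\int\frac{d\hat n}{4\pi}
\big[\psi(\vec v)+\psi(\vec w)-\psi(\vec v\,')-\psi(\vec w\,')\big]\,.
\ee
Here $\Delta=|\vec v-\vec w|$, and the final velocities are
$\frac12(\vec v+\vec w\pm\Delta\hat n)$. With respect to
$\langle\psi|\chi\rangle=\E\,\psi\chi$ the operator $L$ is bounded,
hermitean and non-negative. It commutes with rotations, and its zero modes
are spanned by $1$, $\vec v$ and $v^2$ \cite{Cercignani}.

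For $\sigma_{ij}=0$ the flows of Sect.~\ref{sec_grad} are solved by $f^0$,
with constant $z$ and $\dot T=-\frac23\theta T$. At linear order in the
strain the Boltzmann equation is
\be
\label{lin}
\partial_t\psi+\frac12\Omega_{ij}v_j\frac{\partial\psi}{\partial v_i}
+\gamma L\psi=-\frac12\sigma_{ij}v_iv_j\,.
\ee
The drift caused by $\theta$ cancels against the change in the unit of
velocity. On functions of the form $Z_{ij}v_iv_jg(x)$ the first two terms
act as $Z\to{\cal D}Z$. They commute with $L$, which is independent of time
if $b=0$ or $\theta=0$. Integrating equ.~(\ref{lin}) we get
\be
\label{memory}
\delta\Pi_{ij}(t)=-P(t)\int_{-\infty}^tdt'\,
G_\eta\Big(\int_{t'}^t\gamma\,dt''\Big)\,\tilde\sigma_{ij}(t,t')\,,\qquad
G(t)=\langle X|e^{-tL}|X\rangle\,.
\ee
Here $X=v_1v_2$, and $\tilde\sigma$ solves ${\cal D}\tilde\sigma=0$ with
$\tilde\sigma(t',t')=\sigma(t')$. Repeated integration by parts gives
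equ.~(\ref{tower}), with
\be
\label{Mk}
M_k=\langle X|L^{-k}|X\rangle\,.
\ee
A time dependent temperature gradient at vanishing wave number leads to the
same formula, with $X=v_1(x-5)/\sqrt{10}$. In both channels $M_0=1$.

The source has the form $X=Y(\hat v)g_d(x)$, where $Y$ is a spherical
harmonic of degree $l$ and $g_d\simeq v^d$ at large $v$:
\be
\begin{array}{llllll}
\mbox{shear:}\quad&l=2,\;&d=2,\;&g_2=x,&Y=\hat v_1\hat v_2,
&\overline{Y^2}=1/15,\\
\mbox{heat:}&l=1,&d=3,&g_3=v(x-5),\;&Y=\hat v_1/\sqrt{10},\;
&\overline{Y^2}=1/30.
\end{array}
\ee
The bar denotes the angular average. We write $L^{-j}X=Yg_{d+j}$, and use
the symbol $L$ for the radial operator as well. Then
\be
\label{rec}
Lg_p=g_{p-1}\,,\qquad\ell(g_p)=0\,.
\ee
In the heat channel $\ell(g)=\E\,w\,g(w^2)$ is the overlap with the
momentum zero mode. In the shear channel we set $\ell=0$. Because $L$ is
hermitean we can divide the inverse powers between the two sources,
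\be
\label{split}
M_k=\overline{Y^2}\;\E\,g_p\,g_{p'}\,,\qquad p+p'=k+2d\,.
\ee

The calculation proceeds in four steps. We reduce the collision term to a
radial operator and bound it (Sect.~\ref{sec_coll}). We construct an
approximate solution of equ.~(\ref{rec}) (Sect.~\ref{sec_approx}). We bound
its error uniformly in $p$ (Sect.~\ref{sec_err}). Finally, we evaluate
equ.~(\ref{split}) for $p\simeq p'$ (Sect.~\ref{sec_res}). The estimates
use three fixed numbers between $\frac12$ and $1$,
\be
s_1=\tfrac23\,,\qquad s_2=\tfrac34\,,\qquad s_3=\tfrac45\,.
\ee

\section{The collision term at large velocity}
\label{sec_coll}

We define $\Sigma=|\vec v+\vec w|$, $\hat e=(\vec v+\vec w)/\Sigma$, and
\be
x_+=\frac{(\Sigma+\Delta)^2}{4}\,,\qquad
\epsilon=\frac{\Sigma-\Delta}{\Sigma+\Delta}
=\frac{\vec v\cdot\vec w}{x_+}\,.
\ee
The squared final velocity is
$x'=\frac12(x+w^2+\Sigma\Delta\,\hat n\cdot\hat e)$. It is uniformly
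distributed in the interval $[\epsilon^2x_+,x_+]$, which has length
$\Sigma\Delta$ and contains $x$. The sum of the end points is $x+w^2$, so
\be
\label{xplus}
x_+=x+w^2-\frac{(\vec v\cdot\vec w)^2}{x_+}\,,\qquad x\le x_+\le x+w^2\,.
\ee
Put $x'=y^2x_+$. The identity
$(\vec v\,'-\vec v)\cdot(\vec v\,'-\vec w)=0$ gives
$\hat v'\cdot\hat e=(y^2+\epsilon)/[y(1+\epsilon)]$. We now average $Y$
over the azimuth of $\hat n$ about $\hat e$, and over the azimuth of
$\vec w$ about $\vec v$. Each average produces a Legendre polynomial, and
the two final particles contribute equally. The result is $L=\nu(1-S)$ with
\begin{align}
Sg(x)=\frac1\nu\,\E\,B(\Delta)\bigg[
\frac{4P_l(\hat v\cdot\hat e)}{1-\epsilon^2}\int_{|\epsilon|}^1dy\,y\,
P_l\Big(\frac{y^2+\epsilon}{y(1+\epsilon)}\Big)g(y^2x_+)
-P_l(\hat v\cdot\hat w)\,g(w^2)\bigg]\,.
\label{S}
\end{align}
Let $\bar S$ be the operator obtained by replacing each $P_l$ by $|P_l|$
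and adding, instead of subtracting, the last term. It preserves
positivity, and $|Sg|\le\bar S|g|$.

The averages below contain $e^{sw^2/2}$ with $s\le s_3$, fixed powers of
$v$ and $w$, and at worst the singular factor $\Delta^{-2}\Sigma^{-1}$,
which is integrable. For $x\ge1$ the region $w>v/4$ then gives a
contribution that is exponentially small in $x$. For $w\le v/4$ we can
expand in $w/v$. The components of $\vec w$ along and transverse to
$\vec v$ are called $w_\parallel$ and $w_\perp$.

We first apply $\bar S$ to $e^{sx/2}$, with $1/x\le s\le s_3$. Using
$|P_l|\le1$ and equ.~(\ref{xplus}), the gain term is at most
\be
\frac{4e^{sx/2}}{s\nu}\,\E\,\frac{e^{sw^2/2}}{\Delta^2\Sigma}
=\frac{4e^{sx/2}}{sx}\Big[(1-s)^{-3/2}+O(1/x)\Big]\,.
\ee
Here we used
$v^3/(\Delta^2\Sigma)=1+w_\parallel/v+O(w^2/x)$. The last term in
equ.~(\ref{S}) is bounded by a constant, and hence by
$Ce^{sx/2}/(sx)^2$. Therefore
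\be
\label{exp}
\bar S\,e^{sx/2}\le\Big[\frac4{sx}+\frac{C}{(sx)^2}+\frac Cx\Big]e^{sx/2}\,,
\ee
with $C$ independent of $s$. On bounded intervals of $x$ the left hand
side is bounded, because $x'\le x+w^2$.

For a fixed power $q>0$, dominated convergence in equ.~(\ref{S}) gives
\be
\label{pow}
\lim_{x\to\infty}\frac{\bar S\,(1+x)^{q/2}}{(1+x)^{q/2}}
=4\int_0^1dy\,y^{q+1}|P_l(y)|\,.
\ee
This limit decreases with $q$. It equals
$\frac8{15}(1+3^{-3/2})$ for $l=2$, $q=1$, and $\frac45$ for $l=1$, $q=2$.
In both channels it is thus less than one for $q\ge d-1$.

Let ${\cal B}$ be the space of Borel functions with finite norm
$\|g\|=\sup_xe^{-s_3x/2}|g(x)|$. In App.~\ref{sec_inv} we derive two
consequences of equ.~(\ref{exp}).
\begin{enumerate}
\item {\it Comparison.} Let $x_*$ exceed a fixed constant, and let
$g,U\in{\cal B}$. If $|g|\le U$ for $x\le x_*$, and
$|(1-S)g|\le(1-\bar S)U$ for $x>x_*$, then $|g|\le U$ everywhere.
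\item {\it Inversion.} If $h\in{\cal B}$ and $\ell(\nu h)=0$, then
$(1-S)g=h$ has a unique solution in ${\cal B}$ with $\ell(g)=0$.
Every $g\in{\cal B}$ satisfies
\be
\label{apriori}
\|g\|\le C\big(\|(1-S)g\|+|\ell(g)|\big)\,.
\ee
\end{enumerate}

\section{Approximate solution at every order}
\label{sec_approx}

A very fast atom sees its partners at rest. In this limit $S$ is scale
invariant, and it multiplies $v^p$ by
\be
\label{beta}
\beta_p=4\int_0^1dy\,y^{p+1}P_l(y)=
\begin{cases}
4(p+1)/[(p+2)(p+4)]\,,&l=2\,,\\
4/(p+3)\,,&l=1\,.
\end{cases}
\ee
Note that $\beta_1=1$ for $l=1$, as momentum conservation requires.
Equ.~(\ref{rec}) suggests $g_p\simeq A_pv^p$, with $A_d=1$ and
$A_{p-1}=(1-\beta_p)A_p$. In the shear channel
$1-\beta_p=[(p+1)^2+3]/[(p+2)(p+4)]$, and the two solutions are
\be
A_p^\eta=\frac{(p+2)!\,(p+4)!}{4!\,6!}\,
\frac{|\Gamma(4+i\sqrt3)|^2}{|\Gamma(p+2+i\sqrt3)|^2}\,,\qquad
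A_p^\kappa=\frac{p(p+1)(p+2)(p+3)}{360}\,.
\ee
We use $|\Gamma(4+i\sqrt3)|^2=336\sqrt3\pi/\sinh\sqrt3\pi$ to obtain
$A_p=Ap^4[1+O(1/p)]$, where
\be
\label{A}
A_\eta=\frac7{360}\,\frac{\sqrt3\pi}{\sinh\sqrt3\pi}\,,\qquad
A_\kappa=\frac1{360}\,.
\ee

If $p$ is comparable to $x$ the thermal motion of the partners cannot be
neglected. We include it through the ansatz
\be
\label{phi}
\phi_p(x)=A_p\,x^{p/2}F(p/x)\,,\qquad
F(s)=\frac{e^{bs}}{(1-s)^4}\quad(s\le s_3)\,,
\ee
with $F(s)=0$ for $s>s_3$. The central estimate is that, for $p\ge3$ and
$s=p/x\le s_2$,
\be
\label{key}
S\big[x^{p/2}F(p/x)\big]
=x^{p/2}\Big[\frac{\beta_pF(s)}{1-s}+O\Big(\frac1{px}\Big)\Big]\,.
\ee
We prove this in three steps. All contributions are quoted in units of
$x^{p/2}$.

(i) The function $F$ is bounded, and
$w^p\le(p/es_3)^{p/2}e^{s_3w^2/2}$. The last term in equ.~(\ref{S}) is
therefore at most $C(s/es_3)^{p/2}\le Cse^{-p/2}\le C/(px)$. In the gain
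term $(x'/x)^{p/2}\le e^{sw^2/2}$, so we may restrict the average to
$w\le v/4$. In this region $|\epsilon|\le\frac14$, $B/\nu\le C$, and the
probability density of $x'$ is at most $C/x$.

(ii) Since $s\le s_2<s_3$, we have $|F(s')-F(s)|\le C|s'-s|$ for all $s'$.
With $r=x'/x$, replacing $F(p/x')$ by $F(s)$ causes an error of at most
\be
Cs\,\E\int_0^{1+w^2/x}dr\,r^{p/2-1}|1-r|
\le Cs\,\E\Big[\frac4{p^2}+\frac{w^4}{x^2}e^{sw^2/2}\Big]\le\frac{C}{px}\,.
\ee

(iii) What remains is the gain term for a pure power. From
equ.~(\ref{nu}) and (\ref{xplus}),
\begin{align}
\frac{B(\Delta)P_l(\hat v\cdot\hat e)}{\nu(1-\epsilon^2)}
&=1+\frac{w_\parallel}v+O\Big(\frac{1+w^2}x\Big)\,,\qquad
\epsilon=\frac{w_\parallel}v+O\Big(\frac{w^2}x\Big)\,,\nonumber\\
\Big(\frac{x_+}x\Big)^{p/2}
&=e^{sw_\perp^2/2}+O\Big(\frac{w^4}x\,e^{sw^2/2}\Big)\,.
\label{factors}
\end{align}
The second line holds because $0\le x_+-x-w_\perp^2\le w^4/x$. The two
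quantities that are compared thus have logarithms that differ by
$O(w^4/x)$, and both are at most $e^{sw^2/2}$.

For $y\ge|\epsilon|$ the Legendre polynomial under the integral in
equ.~(\ref{S}) is
\be
P_l(y)+\epsilon\,\frac{1-y^2}{y}P_l'(y)+O\Big(\frac{\epsilon^2}{y^2}\Big)\,.
\ee
For $y<|\epsilon|$ the first two terms are themselves
$O(\epsilon^2/y^2)$, so the integral can be extended to $y=0$. This gives
\be
\label{yint}
4\int_{|\epsilon|}^1dy\,y^{p+1}P_l\Big(\frac{y^2+\epsilon}{y(1+\epsilon)}\Big)
=\beta_p+\epsilon\tilde\beta_p+O\Big(\frac{\epsilon^2}p\Big)\,,
\ee
where $\beta_p$ and $\tilde\beta_p$ are $O(1/p)$. We multiply
equ.~(\ref{factors}) and (\ref{yint}) and average over $\vec w$. Terms odd
in $w_\parallel$ vanish, and $\E\,e^{sw_\perp^2/2}=1/(1-s)$. This
establishes equ.~(\ref{key}).

We can now compute the residual of the recursion,
\be
R_p=(1-S)\phi_p-\nu^{-1}\phi_{p-1}\,.
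\ee
Equ.~(\ref{nu}) and $F'/F=b+4/(1-s)$ imply
\be
\nu^{-1}\phi_{p-1}=\phi_p\,(1-\beta_p)
\Big[1-\frac4{x(1-s)}+O(x^{-2})\Big]\,.
\ee
Since $\beta_p=4/p+O(p^{-2})$, equ.~(\ref{key}) can be written as
\be
S\phi_p=\phi_p\Big[\beta_p+\frac4{x(1-s)}+O\Big(\frac1{px}\Big)\Big]\,.
\ee
The displayed terms cancel in $R_p$. For every $p>d$ we conclude that
\be
\label{res_out}
|R_p(x)|\le Cp^3x^{(p-2)/2}\qquad(x\ge p/s_2)\,.
\ee

\section{Error of the approximate solution}
\label{sec_err}

The error $\delta_p=g_p-\phi_p$ satisfies
\be
\label{err}
(1-S)\delta_p=\nu^{-1}\delta_{p-1}-R_p\,,\qquad
\ell(\delta_p)=-\ell(\phi_p)\,.
\ee
We have to show that it does not build up in the course of many
iterations. To this end we introduce, with $\xi=x+x_1$, the weight
\be
W_q(x)=\min_{0<s\le s_1}\Big(\frac q{es}\Big)^{q/2}e^{s\xi/2}=
\begin{cases}
\xi^{q/2}\,,&\xi\ge q/s_1\,,\\
(q/es_1)^{q/2}e^{s_1\xi/2}\,,&\xi\le q/s_1\,.
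\end{cases}
\ee
The constant $x_1$ will be fixed shortly. The weight increases with $x$,
and $W_q\ge\xi^{q/2}$. The minimum is attained at $s=\min(q/\xi,s_1)$.
With this value of $s$,
\be
\label{Wprop}
W_q(x')\le W_q(x)\,e^{s(x'-x)/2}\,,\qquad
\partial_q\ln W_q=\tfrac12\ln\max(\xi,q/s_1)\,.
\ee

Let $x\ge\max(x_1,2)$ and $q\ge\max(4x_1,2)$, and combine the first of
these relations with equ.~(\ref{exp}). If $s=q/\xi$ then $sx\ge q/2$ and
$4/(sx)\le4/q+1/x$. If $s=s_1$ the bracket in equ.~(\ref{exp}) is
$O(1/x)$. In either case
\be
\label{SW}
\bar SW_q\le\Big[\frac4q+\frac{C_1}{q^2}+\frac{C_1}x\Big]W_q\,,
\ee
where $C_1$ does not depend on $x_1$. We now choose $x_1=x_0+8C_1$. The
second relation in equ.~(\ref{Wprop}) then gives, for $x\ge x_1$,
\be
\label{nuW}
\nu^{-1}W_{q-1}\le\Big(\frac{x+x_0}{x+x_1}\Big)^{1/2}W_q
\le\Big[1-\frac{2C_1}x\Big]W_q\,.
\ee
From here on $q=p-2$.

{\it The residual.} We claim that for all $x$ and all $p>d$
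\be
\label{res}
|R_p|\le Cp^3W_q\,.
\ee
For $x\ge p/s_2$ this is equ.~(\ref{res_out}). Both $\phi_p$ and
$\nu^{-1}\phi_{p-1}$ are bounded by $Cp^4x^{p/2}$, and
$x^{p/2}\le(p/es_2)^{p/2}e^{s_2x/2}$. Equ.~(\ref{exp}) therefore gives
$|R_p|\le Cp^4(p/es_2)^{p/2}e^{s_2x/2}$ for all $x$. If $x\le p/s_2$ and
$p$ is large, then $\xi\le q/s_1$, and
\be
\frac{|R_p|}{W_q}\le Cp^5\big(\vartheta e^{1-\vartheta}\big)^{p/2}\,,
\qquad\vartheta=\frac{s_1}{s_2}\,.
\ee
This is exponentially small, because $\vartheta e^{1-\vartheta}<1$ for
$\vartheta\ne1$. The finitely many remaining values of $p$ only affect $C$.

{\it Fixed order.} We show by induction that $g_p$ exists and that
\be
\label{fixed}
|\delta_p|\le C(p)\,(1+x)^{q/2}\,.
\ee
For $p=d$ this follows from the definitions. Suppose it holds for $p-1$.
Then $\nu^{-1}g_{p-1}\in{\cal B}$, and inversion defines
$g_p\in{\cal B}$. The right hand side of equ.~(\ref{err}) is bounded by a
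multiple of $(1+x)^{q/2}$. Since $q\ge d-1$, the limit in
equ.~(\ref{pow}) is less than one. Comparison with a large multiple of
$(1+x)^{q/2}$ now gives equ.~(\ref{fixed}). In particular $Yg_p$ is square
integrable and orthogonal to the zero modes, so all $M_k$ are finite and
equ.~(\ref{split}) is justified.

{\it Large order.} We now prove that, for suitable $\Lambda\ge1$ and
$p_0$,
\be
\label{bound}
|\delta_p|\le U_p\equiv\Lambda\,q^4\ln q\;W_q\qquad(p\ge p_0)\,.
\ee
Fix $x_*\ge\max(x_1,2)$ large enough for comparison to apply, and assume
that equ.~(\ref{bound}) holds for $p-1$. The ratio of successive prefactors
is
\be
\frac{(q-1)^4\ln(q-1)}{q^4\ln q}=1-\frac4q-\frac1{q\ln q}+O(q^{-2})\,,
\ee
which exceeds $\frac12$ for large $q$. The term $2C_1/x$ in
equ.~(\ref{nuW}) therefore outweighs the term $C_1/x$ in equ.~(\ref{SW}).
For $x>x_*$ and large $q$ we get
\be
(1-\bar S)U_p-\nu^{-1}U_{p-1}\ge\frac{U_p}{2q\ln q}
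=\frac\Lambda2\,q^3W_q\,.
\ee
If $\Lambda$ is large enough this exceeds $|R_p|$, by equ.~(\ref{res}).
Hence $|(1-S)\delta_p|\le(1-\bar S)U_p$ for $x>x_*$.

For $x\le x_*$ we use equ.~(\ref{apriori}). Equ.~(\ref{Wprop}) gives
$W_q(x)\le W_q(0)e^{s_1x/2}$ and $W_{q-1}(0)\le Cq^{-1/2}W_q(0)$. It also
holds that $|\ell(\phi_p)|\le C\|\phi_p\|\le Cp^4(p/es_3)^{p/2}$. Therefore
\be
\|\delta_p\|\le C\big(\|\nu^{-1}U_{p-1}\|+\|R_p\|+|\ell(\phi_p)|\big)
\le C\Big[q^{-1/2}+q^{-1}+p^5\Big(\frac{s_1}{s_3}\Big)^{p/2}\Big]U_p(0)\,.
\ee
The bracket tends to zero. For large $p$ we thus have
$|\delta_p|\le U_p(0)\le U_p$ on $x\le x_*$, and comparison gives
equ.~(\ref{bound}) at order $p$.

None of the conditions on the size of $p$ depends on $\Lambda\ge1$. We can
therefore fix $p_0$ first, and then increase $\Lambda$ until
equ.~(\ref{bound}) holds at $p=p_0$. This is possible by
equ.~(\ref{fixed}), and it completes the induction.

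\section{Transport coefficients at large order}
\label{sec_res}

We evaluate equ.~(\ref{split}) with $N=p+p'=k+2d$ and $|p-p'|\le1$. The
moments of the Maxwell distribution are
\be
\mu_N=\E\,w^N=\frac{2^{N/2+1}}{\sqrt\pi}\,\Gamma\Big(\frac{N+3}2\Big)
=\sqrt2\,k^{d+1}\Big(\frac ke\Big)^{k/2}\big[1+O(1/k)\big]\,.
\ee
Under the Maxwell distribution weighted by $w^N$, the variable $w^2$ has
mean $N+3$ and variance $2(N+3)$. The function $F$ is bounded, and it is
smooth near $s=\frac12$. Taylor expansion and Chebyshev's inequality give
\be
\label{main}
\E\,\phi_p\phi_{p'}=A^2\Big(\frac N2\Big)^8F(\tfrac12)^2\mu_N
\big[1+O(1/N)\big]=A^2e^b\,k^8\mu_N\big[1+O(1/k)\big]\,.
\ee

It remains to estimate the terms that contain $\delta_p$. For large $q$,
the region $\xi\ge q/s_1$ contributes at most $C\mu_{2q}$ to $\E\,W_q^2$.
In the region $\xi<q/s_1$ the product $W_q^2e^{-x/2}$ increases with $x$,
since $s_1>\frac12$. Its contribution is at most
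$Cq^{3/2}(2q/e)^q(\vartheta e^{1-\vartheta})^q$, where now
$\vartheta=1/(2s_1)$. This is exponentially small compared to
$\mu_{2q}\ge(2q/e)^q$. Using $\mu_{2p}=(4p^2-1)\mu_{2q}$ we find
\be
\big(\E\,\delta_p^2\big)^{1/2}\le C\,\frac{\ln p}{p}\;p^4\mu_{2p}^{1/2}\,,
\qquad\big(\E\,\phi_p^2\big)^{1/2}\le Cp^4\mu_{2p}^{1/2}\,.
\ee
Since $\mu_{2p}\mu_{2p'}\le C\mu_N^2$, the Cauchy-Schwarz inequality shows
that replacing $\phi$ by $g$ changes equ.~(\ref{main}) by a relative amount
$O(\ln k/k)$. We arrive at
\be
\label{final}
\begin{split}
M_k^\eta&={\cal N}_\eta\,e^{b}\,k^{11}\Big(\frac ke\Big)^{k/2}
\Big[1+O\Big(\frac{\ln k}k\Big)\Big]\,,\\
M_k^\kappa&={\cal N}_\kappa\,e^{b}\,k^{12}\Big(\frac ke\Big)^{k/2}
\Big[1+O\Big(\frac{\ln k}k\Big)\Big]\,,
\end{split}
\ee
for every fixed $b=4/(mTa^2)\ge0$. The constants are
\be
\label{const}
{\cal N}_\eta=\frac{\sqrt2}{15}
\bigg(\frac{7\sqrt3\pi}{360\sinh\sqrt3\pi}\bigg)^2\simeq7.93\times10^{-8}\,,
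\qquad
{\cal N}_\kappa=\frac{\sqrt2}{30\cdot360^2}\simeq3.64\times10^{-7}\,.
\ee

Hermiticity provides a check. Had we taken $p=sN$ and $p'=(1-s)N$, the
coefficient of $A^2N^8\mu_N$ in equ.~(\ref{main}) would have been
$s^4(1-s)^4F(s)F(1-s)$. This must not depend on $s$, and indeed it equals
$e^b$. The check ties together two separate parts of the calculation: the
exponent of $A_p$, which comes from partners at rest, and the order of the
pole of $F$, which comes from their thermal motion.

Equ.~(\ref{final}) can be compared with simpler treatments of the collision
term. A constant relaxation time, like a single Sonine polynomial, gives a
geometric series. The momentum dependent relaxation time model $L\to\nu(x)$
gives $M_k\simeq\overline{Y^2}e^b\mu_{k+2d}$. This has the correct
factorial growth, but it lacks the factor $A^2k^8$. The reason is that a
fast atom survives a fraction $O(1/k)$ of its collisions with its energy
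and direction almost unchanged, and this effect accumulates over $k$
iterations.

\section{Discussion}
\label{sec_out}

Equ.~(\ref{final}) shows that the series (\ref{tower}) and (\ref{freq})
have zero radius of convergence, and it gives their growth without any
undetermined constant. To interpret it we use the spectral theorem,
\be
\label{spec}
M_k=\int\tau^k\,d\rho(\tau)\,,\qquad
G(t)=\int e^{-t/\tau}d\rho(\tau)\,,\qquad
\eta(\omega)=\frac P\gamma\int
\frac{\tau\,d\rho_\eta(\tau)}{1-i\omega\tau/\gamma}\,.
\ee
Here $\rho$ is a probability distribution of relaxation times, in units of
$1/\gamma$. Equ.~(\ref{final}) determines its tail accurately enough to
draw the following conclusions. The first two are derived in
App.~\ref{sec_late}.

\begin{enumerate}
\item The stress and heat current correlation functions do not decay
exponentially. As $\gamma t\to\infty$,
\be
\label{late}
\begin{split}
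G_\eta(\gamma t)&=\sqrt{2/3}\;{\cal N}_\eta\,e^b\,(\gamma t)^{22/3}\,
e^{-\frac32(\gamma t)^{2/3}}\,[1+o(1)]\,,\\
G_\kappa(\gamma t)&=\sqrt{2/3}\;{\cal N}_\kappa\,e^b\,(\gamma t)^{8}\,
e^{-\frac32(\gamma t)^{2/3}}\,[1+o(1)]\,.
\end{split}
\ee
By equ.~(\ref{memory}), the first line also describes the relaxation of the
stress after a short pulse of strain.

\item Suppose that the series for $\eta(\omega)$ is cut off near its
smallest term, by keeping the orders below
$k=\lfloor\gamma^2/\omega^2\rfloor$. As $\omega\to0^+$ the modulus of the
error is
\be
\label{trunc}
\frac P\gamma\,\frac{{\cal N}_\eta e^b}{\sqrt2}
\Big(\frac\gamma\omega\Big)^{23}
\exp\Big(-\frac{\gamma^2}{2\omega^2}\Big)\,[1+o(1)]\,.
\ee

\item The sum $\sum_kM_k^{-1/(2k)}$ diverges. For a Stieltjes series this
is Carleman's condition, which guarantees that the $[J-1/J]$ Pad\'e
approximants converge away from the cut \cite{Baker}. The transport
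coefficients therefore determine $\eta(\omega)$ at all real frequencies.
The resummation $\eta/(1-i\omega\tau_R)$ of \cite{Schaefer} is the first
member of this sequence.

\item At second order $\tau_RP/\eta=M_2/M_1^2$. This ratio is one only if
$\rho$ is concentrated at a point, which equ.~(\ref{final}) excludes. Thus
$\tau_R>\eta/P$, and likewise $\tau_\kappa>2m\kappa/(5P)$. The equalities
found in \cite{Schaefer,Hall} are a property of the leading Sonine
approximation and, contrary to a remark in \cite{Schaefer}, do not survive
beyond it. The deviation is small. The two-term solution given in the
appendix of \cite{Schaefer} yields
$\tau_RP/\eta\simeq1+\frac72(12/193)^2\simeq1.014$.
\end{enumerate}

The asymptotic regime sets in late. The ratio $M_{k+1}/M_k$ is never
smaller than $M_1$, and it behaves as $\sqrt k$ at large order. Since
$M_1^\eta\simeq6.7$ at unitarity, this behavior cannot be reached before
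$k$ is several tens. Equ.~(\ref{final}) should thus not be used at low
order, and it does not conflict with the success of a single relaxation
time in describing data.

We also stress that the limit $z\to0$ is taken first, at fixed $k$ or
$\gamma t$. At non-zero fugacity hydrodynamic fluctuations produce power
law tails \cite{Chafin}. These are not contained in the Boltzmann equation,
and they eventually dominate equ.~(\ref{late}).

\section{Final remarks}
\label{sec_final}

We have continued the relaxation terms of \cite{Schaefer,Hall} to all
orders and found their asymptotic behavior for the exact collision
integral. The relation between slow relaxation and divergent gradient
expansions has been studied mostly in relativistic kinetic theory. It was
analyzed in a relaxation time model by Kurkela and Wiedemann
\cite{Kurkela}, and in general terms by Gavassino
\cite{Gavassino1,Gavassino2}. In $\phi^4$ theory a cut in the stress
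correlator was found numerically by Moore \cite{Moore}. It was obtained
analytically, for classical statistics, by Rocha et al.\ \cite{Rocha},
who used the known eigenfunctions of the collision operator. No such
eigenfunctions are known for the unitary gas. We are not aware of an
earlier determination of the powers or amplitudes in equ.~(\ref{final})
and (\ref{late}).

Some of our tools are classical. The use of power law solutions for a fast
particle in a cold medium goes back to the theory of neutron moderation
\cite{Marshak}, where the thermal motion of equal mass scatterers was
treated by Wigner and Wilkins \cite{Wigner}. The compactness argument in
App.~\ref{sec_inv} follows Grad \cite{Grad}. The exponential tilting in
App.~\ref{sec_late} is a standard Tauberian method \cite{Feigin}.

Our result is limited to terms linear in the strain or the temperature
gradient, at vanishing wave number. It does not cover the terms non-linear
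in the strain, which begin with $\lambda_1$, or corrections of higher order
in the fugacity. In the non-linear problem the rank of the tensor
structures grows with the order, so that the collision term no longer
reduces to a single radial operator.

\appendix
\section{Comparison and inversion}
\label{sec_inv}

By equ.~(\ref{exp}) we can choose $x_*$ such that
$\bar Se^{s_3x/2}\le\frac12e^{s_3x/2}$ for $x>x_*$. To prove comparison,
set $h=\max(|g|-U,0)$. This function vanishes for $x\le x_*$. For $x>x_*$,
\be
|g|\le(1-\bar S)U+\bar S|g|\le U+\bar Sh\,,
\ee
so that $h\le\bar Sh$. Hence $\|h\|\le\frac12\|h\|$, and $h=0$.

To prove inversion we first show that $S$ is compact on ${\cal B}$. In
equ.~(\ref{L}) we use
\be
\int\frac{d\hat n}{4\pi}\,\psi(\vec v\,')=\frac1{\pi\Delta}\int d^3v'\,
\delta\big((\vec v\,'-\vec v)\cdot(\vec v\,'-\vec w)\big)\psi(\vec v\,')\,.
\ee
The gain term becomes an integral operator with kernel
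\be
\frac{2}{\pi|\vec v-\vec v\,'|}\int\frac{d^2w}{(2\pi)^{3/2}}\,
\frac{e^{-w^2/2}}{|\vec v-\vec v\,'|^2+|\vec w-\vec v\,'|^2+b}\,,
\ee
where $\vec w$ runs over the plane through $\vec v\,'$ normal to
$\vec v-\vec v\,'$. The squared distance of this plane from the origin is
at least $v'^2-v^2$. The last denominator is at least
$2|\vec v-\vec v\,'||\vec w-\vec v\,'|$. The kernel is therefore bounded by
$C|\vec v-\vec v\,'|^{-2}e^{(v^2-v'^2)/2}$, and it is continuous for
$\vec v\ne\vec v\,'$. The kernel of the remaining term is also continuous
there, and is bounded by $C|\vec v-\vec v\,'|^{-1}e^{-v'^2/2}$.

Since $s_3<1$, it follows that $S$ maps the unit ball of ${\cal B}$ to a
family that is equicontinuous on bounded intervals. By equ.~(\ref{exp})
this family is bounded by $Ce^{s_3x/2}/(1+x)$. The Arzel\`a-Ascoli theorem
shows that $S$ is compact, so that $1-S$ has closed range and index zero.

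Suppose that $g=Sg$ with $g\in{\cal B}$. Equ.~(\ref{exp}) with
$s=\frac14$ allows comparison with a multiple of $e^{x/8}$. Then $Yg$ is
square integrable, and it is a collision invariant. This means that $g=0$
for $l=2$, and $g\propto v$ for $l=1$.

In the shear channel $1-S$ is thus invertible. In the heat channel its
range has codimension one. The range is contained in the set
$\ell(\nu h)=0$ by momentum conservation, and so it is equal to this set.
Finally, $\ell$ is continuous on ${\cal B}$ and $\ell(v)\neq0$. This gives
uniqueness and equ.~(\ref{apriori}).

\section{Late times and truncation error}
\label{sec_late}

We write equ.~(\ref{final}) as
$M_k={\cal N}e^bk^\alpha(k/e)^{k/2}[1+o(1)]$ and set $\gamma=1$. Consider
the probability measure $d\rho_k=\tau^kd\rho/M_k$ and the variable
$\zeta=\sqrt k\,\ln(\tau/\sqrt k)$. If $j=\lambda\sqrt k$ is an integer and
$\lambda$ stays bounded, then
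\be
\int e^{\lambda\zeta}d\rho_k=\frac{M_{k+j}}{k^{j/2}M_k}
=e^{\lambda^2/4}+o(1)\,.
\ee
The left hand side is convex in $\lambda$, so the limit holds for all real
$\lambda$. By the continuity theorem for moment generating functions
\cite{Curtiss}, $\zeta$ converges in distribution to a Gaussian with mean
zero and variance $\frac12$.

For a given time $t$ take $k=\lfloor t^{2/3}\rfloor$ and
$k'=t/\sqrt k=k+O(1)$. Equ.~(\ref{spec}) becomes
\be
G(t)=M_k\,k^{-k/2}e^{-k'}\int d\rho_k\,
\exp\Big[-\sqrt k\,\zeta-k'\big(e^{-\zeta/\sqrt k}-1\big)\Big]\,.
\ee
The exponent is at most $k'-k-k\ln(k'/k)=O(1/k)$, and it tends to
$-\zeta^2/2$ uniformly on bounded sets. The integral therefore tends to
$\sqrt{2/3}$. Since $k/2+k'=\frac32t^{2/3}+O(1/k)$, we obtain
equ.~(\ref{late}).

If the orders below $k$ are kept in $\eta(\omega)/P$, the remainder is
exactly
\be
(i\omega)^{k-1}M_k\int\frac{d\rho_k}{1-i\omega\tau}\,.
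\ee
For $k=\lfloor\omega^{-2}\rfloor$ the product $\omega\tau$ tends to one in
probability. The integrand is bounded, and the integral tends to
$1/(1-i)$. Together with
$\omega^k(k/e)^{k/2}=e^{-1/(2\omega^2)}[1+o(1)]$ this gives
equ.~(\ref{trunc}).

\end{document}
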